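# An elementary proof of the supersymmetric cocycle theorem for equivariant K-theory and elliptic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berwick-Evans showed that sections of line bundles on constant super circles and super tori in a finite quotient $M/\!\!/G$ are cocycles for twisted equivariant K-theory and elliptic cohomology over $\mathbb C$. We give a short, self-contained proof. One substitution computes the sections in both dimensions. One Poincaré series then computes the derived global sections in the elliptic case, with no Stein theory.

## 1. Previous work and what is new

The theorem in question is [BE, Theorem 1.1]. Its original proof has three parts.

1. Three successive super Lie groupoids are presented: tori, bundles on tori, and inertia fields. Sections are computed from the last presentation, with separate formulas in dimensions 1 and 2 [BE, §§5–7]. This uses the description of the de Rham complex in [HKST].
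2. The K-theoretic target is identified by quoting Adem and Ruan [AR], who extended a theorem of Atiyah and Segal [AS].
3. The elliptic target is computed orbit by orbit, using group hypercohomology and Stein vanishing [BE, Proposition 3.15].

There are related treatments using super stacks, by Stoffel [St1, St2] in dimension 1, and by Berwick-Evans–Tripathy [BET] and Barthel–Berwick-Evans–Stapleton [BBS] in dimension 2. They address more general situations and need more machinery. The proof in [BE] is the simplest earlier proof of the full statement that I know.

Part 3 needs more than is written in [BE]. The reasons given there are that stabilizers are finite and that the upper half-plane $\mathbb H$ is Stein. Both also hold for a torsion-free cocompact Fuchsian group, whose quotient has $H^1(\mathcal O)\ne0$. The standard remedy is Cartan's Theorem B on a modular curve, either in its Fréchet-valued form [Bi, Bu] or after a reduction to finite rank.

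The present proof makes two simplifications.

* **The geometry is a single calculation.** We test equivariance on four kinds of symmetry, in both dimensions at once. No space of arrows has to be constructed, and there are no intermediate groupoids.
* **The analysis is a single formula.** We solve the equivariant $\bar\partial$-equation by an explicit series. This shows that every term of the elliptic complex is acyclic, which gives both the surjectivity and the kernel of the cocycle map. It needs no Theorem B, Runge approximation, Hodge theory or orbit decomposition. The target never has to be computed.

The ingredients of the series are classical: the Cauchy transform, Weierstrass-type convergence factors and Poincaré summation. Poincaré series of Cauchy kernels appear in work of Ahlfors and Bers; see [Kr]. What is new is their use to prove this theorem. Section 5 contains the classical argument for part 2, so that [AR] is not used as a black box. I claim no novelty for that section.

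Besides elementary complex analysis, algebra and sheaf theory, we use only the following.

* The discriminant $\Delta$ is a nowhere vanishing modular form of weight 12. The function $j$ is holomorphic, $\mathrm{SL}_2(\mathbb Z)$-invariant, and tends to infinity at the cusp [Ser, Ch. VII].
* De Rham's theorem, the ordinary Chern character, and the basic properties of equivariant K-theory [Seg].
* A compact smooth manifold with an action of a finite group $G$ is a finite $G$-CW complex [Il].

## 2. Definitions and statement

Let a finite group $G$ act on a compact manifold $M$. Let $n\in\{1,2\}$, and let $\alpha$ be a $U(1)$-valued $(n+1)$-cocycle on $G$. Functions and forms are complex-valued.

### Symmetries

The super translation group $\mathbb E^{n|1}$ is $\mathbb R^{n|1}$ with product
$$
(t,\theta)(t',\theta')=(t+t'+\theta\theta',\ \theta+\theta')\qquad(n=1),
$$
$$
(z,\bar z,\theta)(z',\bar z',\theta')=(z+z',\ \bar z+\bar z'+\theta\theta',\ \theta+\theta')\qquad(n=2).
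$$
Let $\mathbb K=\mathbb R$ or $\mathbb C$ respectively, with $\bar u=u$ in the real case. A dilation $u\in\mathbb K^\times$ acts by $(u^2t,u\theta)$ or $(u^2z,\bar u^2\bar z,\bar u\theta)$. A map is *rigid conformal* if it is locally given by an element of $\mathbb E^{n|1}\rtimes\mathbb K^\times$.

Such an element, with dilation part $u$ and odd translation part $\eta$, has two properties that we use. It conjugates the ordinary translation by $v\in\mathbb R^n$ to the translation by $u^2v$. It acts on the odd coordinate by $\theta\mapsto\eta+\bar u\theta$.

Let $L$ be the space of oriented lattice bases:
$$
L=\mathbb R_{>0}\quad(n=1),\qquad L=\{(\ell_1,\ell_2):\ \tau=\ell_1/\ell_2\in\mathbb H\}\quad(n=2).
$$
Regard $\ell\in L$ as a homomorphism $\mathbb Z^n\to\mathbb R^n$. Put $G^{(n)}=\operatorname{Hom}(\mathbb Z^n,G)$ and $\Gamma=G\times\mathrm{SL}_n(\mathbb Z)$. An element $s=(h,\gamma)\in\Gamma$ acts by
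$$
s\ell=\ell\circ\gamma^{t},\qquad sg=h\,(g\circ\gamma^{t})\,h^{-1}.
$$
For $n=2$ we write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, so $s\tau=(a\tau+b)/(c\tau+d)$.

### Fields

A *field* over a supermanifold $S$ consists of a super torus $(S\times\mathbb R^{n|1})/\ell(\mathbb Z^n)$, the $G$-bundle on it with holonomy $g\in G^{(n)}$, and an equivariant map from this bundle to $M$. Equivalently, it is a triple $(\ell,g,\phi)$ with
$$
\phi:S\times\mathbb R^{n|1}\to M,\qquad \phi(y+\ell(\lambda))=g(\lambda)\phi(y)\quad(\lambda\in\mathbb Z^n). \tag{1}
$$
An arrow is a bundle isomorphism that covers a rigid conformal isomorphism and commutes with the maps to $M$. The *inertia fields* $\mathcal L_0^{n|1}(M/\!\!/G)$ are the full subgroupoid on which $\phi$ is invariant under ordinary translations.

Locally on $S$, an arrow lifts to the universal covers, where the bundles are trivial. The lift is given by one element $A$ of $\mathbb E^{n|1}\rtimes\mathbb K^\times$ and one element $h\in G$, because such elements are determined by their germs and $\mathbb R^n$ is connected. Since $A$ conjugates one deck group to the other, the target basis is $u^2\,\ell\circ\gamma^t$ for some $\gamma\in \mathrm{GL}_n(\mathbb Z)$. Orientation forces $\det\gamma=1$. So, with $s=(h,\gamma)$, every arrow is locally of the form
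$$
(A,s):\ (\ell,g,\phi)\longrightarrow(u^2\,s\ell,\ sg,\ h\circ\phi\circ A^{-1}). \tag{2}
$$
Conversely, every pair $(A,s)$ descends to such an arrow.

### Line bundles

Transgression of $\alpha$ gives a function $T:\Gamma\times G^{(n)}\to U(1)$ with
$$
T(s's,g)=T(s',sg)\,T(s,g).
$$
For $n=1$ it is $T(h,g)=\alpha(hgh^{-1},h)/\alpha(h,g)$. For $n=2$ we need no formula.

The line bundle $\omega^{k/2+\alpha}$ is trivial on objects, has parity $k$, and the arrow (2) acts on it by $u^kT(s,g)$. This factor does not depend on the lift. Changing the lift multiplies it by $T((g(\lambda),1),g)$, which is the value of $\alpha$ on an $(n+1)$-torus factoring through an $n$-torus, and so equals 1.

A section is therefore a function $F$ on objects, of parity $k$, such that
$$
F(u^2\,s\ell,\ sg,\ h\circ\phi\circ A^{-1})=u^k\,T(s,g)\,F(\ell,g,\phi). \tag{3}
$$

Let $r(\ell)$ be the $n$-th root of the covolume of $\ell$. It is $\Gamma$-invariant, and $r(u^2\ell)=u\bar u\,r(\ell)$. We shall see that $F$ is a sum of $p$-forms $F_p$ depending on $\ell$. For $n=2$, call $F$ *holomorphic* if each $r^{-p}F_p$ is holomorphic in $\ell$; this is [BE, Definition 7.8]. As in [BE], we take all sections when $n=1$ and holomorphic sections when $n=2$. Call the resulting space $\mathrm{Sec}^k_n$.

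The conventions printed in [BE] vary slightly. We use $\tau$ and the sign of $k$ as in its Proposition 7.6, and we change periods and holonomies by the same matrix, as (1) requires.

### Targets

Let $I=\coprod_{g\in G^{(n)}}M^g$, a compact manifold, and let $E^p=\Omega^p(I)$. The group $\Gamma$ acts on $E^p$ by
$$
(\rho(s)f)_{sg}=T(s,g)\,(h^{-1})^*f_g. \tag{4}
$$
This action commutes with the de Rham differential $\mathrm d$. Let $\beta$ have degree $-2$, and define a complex $(C_n^\bullet,\mathrm d)$ by
$$
C_1^k=\bigoplus_{p-2m=k}\beta^m\,(E^p)^G,
$$
$$
C_2^k=\bigoplus_{p-2m=k}\beta^m\,\bigl\{f:\mathbb H\to E^p\text{ holomorphic}\ :\ f(s\tau)=(c\tau+d)^m\rho(s)f(\tau)\ \text{ for all } s\bigr\}.
$$

The complex of sheaves $\mathrm{Ell}_G^{\bullet+\alpha}(M)$ on $(\mathbb H\times G^{(2)})/\!\!/\Gamma$ assigns $\mathcal O(U;\Omega^\bullet(M^g))[\beta^{\pm1}]$ to $U\times\{g\}$. Its equivariant structure is given by (4) and $\beta\mapsto\beta/(c\tau+d)$, so its complex of global sections is $C_2^\bullet$. By definition [BE, §3], $\mathrm{TMF}_G^{\bullet+\alpha}(M)\otimes\mathbb C$ is its hypercohomology. Twisted K-theory is recalled in §5.

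**Theorem.** For every $k\in\mathbb Z$:

1. The substitution $\beta^mf\mapsto r^p\ell_n^{-m}f$, for $f$ of form degree $p$, identifies the cocycles in $C_n^k$ with $\mathrm{Sec}_n^k$.
2. The natural map $H^k(C_2)\to\mathrm{TMF}_G^{k+\alpha}(M)\otimes\mathbb C$ is an isomorphism.
3. The Chern character is an isomorphism $\mathrm K_G^{k+\alpha}(M)\otimes\mathbb C\to H^k(C_1)$.

Hence there are surjective cocycle maps
$$
\mathrm{Sec}_1^k\twoheadrightarrow \mathrm K_G^{k+\alpha}(M)\otimes\mathbb C,\qquad
\mathrm{Sec}_2^k\twoheadrightarrow \mathrm{TMF}_G^{k+\alpha}(M)\otimes\mathbb C,
$$
whose kernels are exactly the coboundaries $\mathrm dC_n^{k-1}$.

The last sentence is [BE, Theorem 1.1], with the kernels made explicit.

## 3. Proof of part 1

For an inertia field, $\phi$ depends only on $\theta$. Condition (1) then says that $\phi$ is fixed by $g(\mathbb Z^n)$. In local coordinates in which this finite group acts linearly, that means that $\phi$ factors through $M^g$. So the objects form the supermanifold $L\times\operatorname{Map}(\mathbb R^{0|1},I)$.

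Write $\phi=x+\theta\psi$ in coordinates on $I$, and identify $\psi^i$ with $\mathrm dx^i$, as in [HKST]. A function on objects is then a smooth family $F(\ell)=\sum_pF_p(\ell)$ with $F_p(\ell)\in E^p$.

Condition (3) is compatible with composition, and every pair $(A,s)$ is a product of the following four kinds of element.

*Ordinary translations* fix every object and impose no condition.

*An odd translation* $\eta$ sends $(x,\psi)$ to $(x-\eta\psi,\psi)$, and hence $F$ to $F-\eta\,\mathrm dF$. The condition is $\mathrm dF=0$.

*A dilation* $u$ sends $(\ell,x,\psi)$ to $(u^2\ell,x,\bar u^{-1}\psi)$. The condition is $F_p(u^2\ell)=u^k\bar u^pF_p(\ell)$, or equivalently
$$
(r^{-p}F_p)(u^2\ell)=u^{k-p}\,(r^{-p}F_p)(\ell).
$$
Taking $u=-1$ shows that $F_p=0$ unless $p-k=2m$ is even. In particular, the parity requirement is automatic. For $p-k=2m$, the condition says that $r^{-p}F_p$ is homogeneous of degree $-m$. That is,
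$$
F_p=r^p\ell_n^{-m}f_p,
$$
where $f_p$ is constant if $n=1$ and a function of $\tau$ if $n=2$. In the latter case $F$ is holomorphic exactly when every $f_p$ is.

*An element* $s\in\Gamma$ imposes $F(s\ell)=\rho(s)F(\ell)$. For $n=1$ this says that $f_p\in(E^p)^G$. For $n=2$, the function $r$ is invariant and $(s\ell)_2=(c\tau+d)\ell_2$, so it says that $f_p(s\tau)=(c\tau+d)^m\rho(s)f_p(\tau)$.

Together these conditions say precisely that $\sum\beta^mf_p$ is a cocycle in $C_n^k$. ∎

## 4. Proof of part 2

Fix $p$ and $m$, and put $E=E^p$. A $G$-invariant metric on $M$ gives $C^q$-norms $\|\cdot\|_0\le\|\cdot\|_1\le\cdots$ on $E$. They are preserved by $\rho$, since $|T|=1$. For an $E$-valued function or $(0,1)$-form $f$ on $\mathbb H$, put
$$
f|s=(c\tau+d)^{-m}\rho(s)^{-1}\gamma^*f .
$$
This is a right action of $\Gamma$, and it commutes with $\bar\partial$.

We need functions $\chi_0,\chi_1,\ldots\in C_c^\infty(\mathbb H)$ such that
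$$
\sum_{\nu\ge0}\sum_{s\in\Gamma}\chi_\nu(s\tau)=1,\qquad |j|>\nu\ \text{ on }\operatorname{supp}\chi_\nu\quad(\nu\ge1), \tag{5}
$$
the sum being locally finite. Since $j\to\infty$ at the cusp, the closed fundamental domain is a union of compact sets $Q_0,Q_1,\ldots$ with $|j|>\nu$ on $Q_\nu$ for $\nu\geq1$. Choose nonnegative bump functions that are positive on $Q_\nu$ and satisfy the support condition. The sum of all their translates is locally finite, because $j$ is locally bounded and $\Gamma$ acts properly. It is also positive and invariant. Dividing by it gives (5).

**Lemma.** *Every smooth invariant $E$-valued $(0,1)$-form $\xi$ on $\mathbb H$ equals $\bar\partial v$ for a smooth invariant function $v:\mathbb H\to E$.*

*Proof.* Multiplication by $\Delta$ is invertible, commutes with $\bar\partial$, and raises $m$ by 12. So we may assume $m\ge5$.

Write $\xi=\xi_0\,\mathrm d\bar\tau$. For integers $N_\nu\ge0$ to be chosen, with $N_0=0$, put
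$$
v_\nu(\tau)=\frac1\pi\int_{\mathbb H}
\left(\frac{j(\tau)}{j(\sigma)}\right)^{N_\nu}
\left(\frac{\sigma+i}{\tau+i}\right)^{m}
\frac{\chi_\nu(\sigma)\,\xi_0(\sigma)}{\tau-\sigma}\;\mathrm d^2\sigma,
\qquad
v=\sum_{\nu,\,s}v_\nu|s . \tag{6}
$$
Here $\mathrm d^2\sigma$ is Lebesgue measure. Since $1/(\pi\tau)$ is a fundamental solution of $\partial/\partial\bar\tau$, each $v_\nu$ is smooth and satisfies $\bar\partial v_\nu=\chi_\nu\xi$, whatever the value of $N_\nu$.

The integral of $|\tau-\sigma|^{-1}$ over $\operatorname{supp}\chi_\nu$ is bounded uniformly in $\tau$. Also $j$ and the norms are invariant. Hence
$$
\|(v_\nu|s)(\tau)\|_q\ \le\ B_{\nu,q}\left(\frac{|j(\tau)|}{\nu}\right)^{N_\nu}\cdot\ \bigl|a\tau+b+i(c\tau+d)\bigr|^{-m}, \tag{7}
$$
where the power of $|j|/\nu$ is omitted for $\nu=0$. The constants $B_{\nu,q}$ are independent of $\tau$, $s$ and $N_\nu$, and may be taken nondecreasing in $q$. For $\nu\ge1$ choose $N_\nu$ so large that
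$$
B_{\nu,\nu}\,2^{-N_\nu}\le2^{-\nu}.
$$

Fix $q$ and a compact set $Q\subset\mathbb H$. On $Q$, the factor before the dot in (7) is bounded for each $\nu$. It is at most $2^{-\nu}$ once $\nu>\max(q,\,2\sup_Q|j|)$. So it is summable over $\nu$, uniformly on $Q$. For the other factor, there is an $\varepsilon>0$ such that on $Q$
$$
|a\tau+b+i(c\tau+d)|^2=|a\tau+b|^2+|c\tau+d|^2+2\operatorname{Im}\tau\ \ge\ \varepsilon\,(a^2+b^2+c^2+d^2).
$$
As $m>4$ and $G$ is finite, this factor is summable over $s$, uniformly on $Q$.

Thus the series (6) converges absolutely and locally uniformly in every norm, and its sum $v$ is invariant. By local finiteness in (5), near any point all but finitely many terms are holomorphic. The sum of those terms is holomorphic by Cauchy's integral formula. Therefore $v$ is smooth, and
$$
\bar\partial v=\sum_{\nu,s}(\chi_\nu\xi)|s=\sum_{\nu,s}(\chi_\nu\circ s)\,\xi=\xi .\qquad\blacksquare
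$$

The rest is formal. Let $\mathcal F$ be the summand of $\mathrm{Ell}_G^{\bullet+\alpha}(M)$ consisting of $\beta^m$ times $p$-forms. It has the Dolbeault resolution
$$
0\to\mathcal F\to\mathcal D^0\xrightarrow{\ \bar\partial\ }\mathcal D^1\to0
$$
by smooth functions and smooth $(0,1)$-forms in $\tau$. Local exactness follows from the Cauchy transform.

The sheaves $\mathcal D^i$ are fine on $\mathbb H\times G^{(2)}$. Their cohomology on the groupoid is therefore the cohomology of $\Gamma$ with coefficients in their sections over $\mathbb H\times G^{(2)}$. This vanishes in positive degrees by the usual averaging argument: with $\chi=\sum_\nu\chi_\nu$, the operator
$$
(\kappa w)(s_1,\dots,s_l)=\sum_{s\in\Gamma}(\chi\circ s^{-1})\,w(s,s_1,\dots,s_l)
$$
on homogeneous cochains satisfies $\delta\kappa+\kappa\delta=1$ in positive degrees.

So the cohomology of $\mathcal F$ is that of the two-term complex given by $\bar\partial$ on invariant sections. By the Lemma, $\mathcal F$ has no higher cohomology.

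Finally, $\mathrm{Ell}_G^{\bullet+\alpha}(M)$ is a sum of bounded complexes, one for each power of $\beta$, and only finitely many contribute to each degree. All their terms are acyclic. The hypercohomology is therefore the cohomology of the global sections, which is $H^\bullet(C_2)$. ∎

## 5. Proof of part 3

This is the classical comparison on orbits; compare [AS, AR]. We may assume that $\alpha$ is normalized.

An *$\alpha$-twisted bundle* on a $G$-space $Y$ is a vector bundle $V$ with lifts $e_g$ of the elements $g\in G$ satisfying $e_ge_h=\alpha(g,h)e_{gh}$. These bundles define $\mathrm K_G^{\bullet+\alpha}$. It is the summand of equivariant K-theory, for the central extension of $G$ defined by $\alpha$, on which $U(1)$ acts by scalar multiplication. In particular, it is a 2-periodic cohomology theory on finite $G$-CW complexes.

Using the action (4), put
$$
\mathcal H^k(Y)=\Bigl(\bigoplus_{g\in G}\ \bigoplus_{p\equiv k\ (2)}H^p(Y^g;\mathbb C)\Bigr)^G .
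$$
Taking $G$-invariants is exact over $\mathbb C$. So $\mathcal H$ is also a cohomology theory, and $\mathcal H^k(M)=H^k(C_1)$ by de Rham's theorem.

A power of $e_g$ is a nonzero scalar, so $V|_{Y^g}$ splits into eigenbundles $V_{g,\mu}$ of $e_g$. Put
$$
\operatorname{ch}(V)_g=\sum_\mu\mu\,\operatorname{ch}(V_{g,\mu}).
$$
The identity
$$
e_{hgh^{-1}}=T(h,g)\,e_he_ge_h^{-1} \tag{8}
$$
shows that $\operatorname{ch}(V)$ is $G$-invariant. Restriction to fixed sets, passage to eigenbundles and the ordinary Chern character are all natural and compatible with suspension and periodicity. We obtain a map of cohomology theories
$$
\operatorname{ch}:\mathrm K_G^{\bullet+\alpha}(-)\otimes\mathbb C\to\mathcal H^\bullet(-).
$$

Consider an orbit $Y=G/G_0$, and let $R$ be the twisted group algebra with basis $\{e_g:g\in G_0\}$. Both odd groups vanish. In even degree, restrict to the identity coset. The source becomes the complexified Grothendieck group of $R$-modules. The target becomes the space of functions $f$ on $G_0$ with
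$$
f(hgh^{-1})=T(h,g)f(g)\qquad(g,h\in G_0).
$$
By (8), these are exactly the functions for which $e_g\mapsto f(g)$ is a trace on $R$. The map $\operatorname{ch}$ sends a module to its character.

By Maschke's averaging argument, $R$ is semisimple, hence a product of matrix algebras. Its irreducible characters are therefore a basis of its traces. So $\operatorname{ch}$ is an isomorphism on orbits. By induction on cells and the five lemma, it is an isomorphism on $M$. This completes the proof of the Theorem. ∎

## 6. Two complements

Neither remark is used above.

**The sheaf version.** The substitution in §3 is local in $\tau$, and it is multiplicative when $\alpha$ is trivial. If the odd translation condition is omitted, it identifies all cochains rather than only cocycles. It carries $\mathrm d$ to $r\,\mathrm d$, the generator of odd translations rescaled by $-r$. With this normalization, §3 also gives the refinement to complexes of sheaves in [BE, Theorem 7.13].

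**The explicit form of the elliptic target.** Hodge theory for the invariant metric gives a continuous, $\rho$-equivariant homotopy equivalence from $E^\bullet$ to $H^\bullet(I;\mathbb C)$. Apply it pointwise in $\tau$. It identifies $H^k(C_2)$ with the space obtained from $C_2^k$ by replacing $E^p$ with $H^p(I;\mathbb C)$. Splitting $G^{(2)}$ into orbits gives the formula of [BE, Proposition 3.15]. In that description our cocycle map takes the de Rham class for each $\tau$, so it is the map of [BE].
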